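\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\As}{{\rm As}}
\newcommand{\Inn}{{\rm Inn}}
\newcommand{\bInn}{\overline{\rm Inn}}
\newcommand{\Conj}{{\rm Conj}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[Quandles that embed in groups]{Quandles that embed in groups are not finitely axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the quandle analogue of Mal'cev's theorem on embedding semigroups in groups. A quandle embeds in a group exactly when it satisfies one implication for each $(1,1)$-tangle, and no finite list of first-order axioms can replace these implications, even for finite connected quandles. As an application, we construct $2$-cocycles of finite quandles which detect some knots, but only knots of large genus, bridge number, simplicial volume and tree-width.
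\end{abstract}
\maketitle

\section{Introduction}
The quandles of Joyce \cite{joy} and Matveev \cite{mat} are modeled on conjugation. Every group $G$ gives a quandle $\Conj(G)$ with $a*b=b^{-1}ab$, and Joyce showed that the quandle axioms imply every identity obeyed by this operation and its inverse. Nevertheless, some quandles embed in no $\Conj(G)$. Those that do embed are called \textit{admissible}; equivalently, the natural map from the quandle $X$ to its associated group $\As(X)$ is injective. The distinction matters in knot theory, since a $2$-cocycle gives a trivial knot invariant whenever the extension it defines is admissible \cite{cs}. Bardakov, Dey and Singh \cite[Question 3.1]{bds} asked which quandles are admissible.

Earlier answers mostly treat particular families or individual quandles. Free quandles \cite{joy}, latin and simple quandles \cite{bn}, core quandles \cite{ber} and Alexander quandles \cite{aki} are admissible. For a given finite connected quandle, one can compute in a finite quotient of $\As(X)$, following Vendramin \cite[Theorem 5.1]{cs}, or look for an obstruction among colorings, following Arai and Kai \cite{ak}. These results do not tell us whether finitely many further axioms would characterize admissibility. For semigroups, Mal'cev \cite{mal} settled the corresponding problem: he gave an infinite list of implications characterizing the subsemigroups of groups, and proved that no finite list suffices.

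We prove both halves of Mal'cev's theorem for quandles. The positive half (Theorem \ref{main-thm}) describes the fibers of $X\to\As(X)$ by tangles, and also by group homology through Ishikawa's description \cite{ish} of $\As(X)$. It follows quickly from known ideas. The negative half is our main contribution, and it holds already for finite connected quandles.

\begin{thm}\label{local-thm}
For every $n$, there is a finite connected involutory quandle which is not admissible, although all its subquandles generated by at most $n$ elements are admissible.
\end{thm}

\noindent Thus even an infinite list of implications cannot characterize admissibility if the number of variables is bounded. Allowing arbitrary quantifiers does not lead to a finite list either.

\begin{thm}\label{fo-thm}
There is no first-order sentence in the language of quandles that holds in a finite connected quandle if and only if the quandle is admissible.
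\end{thm}

The same examples show that the knots needed in Theorem \ref{main-thm} are complicated in several senses at once. For a knot $K$, let $d(K)$ be the least number of generators of its group; this is at most the bridge number. Let $\vol(K)$ be the total volume of the hyperbolic pieces of its exterior, which is a fixed multiple of the simplicial volume. The \textit{width} $w(K)$, defined in Section \ref{knot-sec}, is bounded by a linear function of the tree-width of any diagram of $K$.

\begin{thm}\label{knot-thm}
There is a constant $c>0$ with the following property. For every odd prime $p$ and every $g\geq1$, there are a finite connected quandle and a $2$-cocycle on it with values in $\Z/p$ whose cocycle invariant is nontrivial on some knot, and every such knot $K$ satisfies
$${\rm genus}(K)\geq g,\quad d(K)\geq 2g+1,\quad \vol(K)\geq cg,\quad w(K)\geq\frac{2g-1}{3}.$$
\end{thm}

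\noindent To the best of our knowledge, these three theorems are new. Our examples are explicit but large, and we do not determine the smallest ones.

Section \ref{pre-sec} collects the definitions and Ishikawa's theorem. Section \ref{main-sec} gives the criterion for admissibility. Section \ref{ap-sec} constructs the examples and proves Theorems \ref{local-thm}--\ref{knot-thm}.

Groups act on the right, and homology has integer coefficients. We write $G'$ and $G''$ for the first and second commutator subgroups of a group $G$.

\section{Preliminaries}\label{pre-sec}
A \textit{quandle} is a set $X$ with an operation $*$ such that $x*x=x$ and each map $s_x\colon a\mapsto a*x$ is an automorphism of $(X,*)$. It is \textit{involutory} if $s_x^2={\rm id}$ for all $x$. The maps $s_x$ generate the group $\Inn(X)$, whose orbits are the \textit{components} of $X$. We denote the set of components by $\mathcal{O}_X$, and call $X$ \textit{connected} if there is only one. A product of two connected quandles is connected, because its horizontal and vertical slices are connected subquandles.

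The associated group $\As(X)$ has generators $e_x$ $(x\in X)$ and relations $e_xe_y=e_ye_{x*y}$. It maps onto $\Inn(X)$ by $e_x\mapsto s_x$, and we have $h^{-1}e_xh=e_{x\cdot h}$ for $h\in\As(X)$. In particular, the kernel of this map is central. Every quandle homomorphism $X\to\Conj(G)$ factors through $\As(X)$, so $X$ is admissible exactly when the elements $e_x$ are distinct.

Following \cite{ish}, let $\bInn(X)\subset\Z^{\oplus\mathcal{O}_X}\times\Inn(X)$ be the subgroup generated by the pairs $\bar s_x=([x],s_x)$. Then $e_x\mapsto\bar s_x$ defines a central extension
$$1\to A\to\As(X)\to\bInn(X)\to1.$$
The \textit{Pontryagin product} $\langle a,b\rangle\in H_2(G)$ of commuting elements of a group $G$ is the class of the bar cycle $[a|b]-[b|a]$. It satisfies $\langle a^k,b\rangle=\langle a,b^k\rangle=k\langle a,b\rangle$. Let $\Sigma_X\subset H_2(\bInn(X))$ be the subgroup generated by all $\langle\bar s_x,f\rangle$ with $x\cdot f=x$.

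\begin{thm}[{\cite[Theorem 3.1]{ish}}]\label{ish-thm}
Evaluation of the class of the extension above is a surjection $H_2(\bInn(X))\to A$ with kernel $\Sigma_X$.
\end{thm}

The value of an extension cocycle on $[a|b]-[b|a]$ is the commutator of lifts of $a$ and $b$. Hence, for commuting $a,b\in\bInn(X)$,
\begin{equation}\label{lift-eq}
\text{lifts of $a$ and $b$ commute in $\As(X)$}\iff\langle a,b\rangle\in\Sigma_X.
\end{equation}

Our examples are coset quandles. If $H$ is a subgroup of a group $W$ and $s$ lies in the center of $H$, then $H\backslash W$ is a quandle under
$$Hv*Hw=Hv\,(w^{-1}sw).$$
The map $Hw\mapsto w^{-1}sw$ is a homomorphism onto the conjugacy class of $s$, and it is an isomorphism when $H$ is the centralizer of $s$.

An \textit{$X$-coloring} of an oriented diagram labels the arcs by elements of $X$. At a crossing whose over-arc has color $b$, the under-arcs on its right and left must have colors $a$ and $a*b$, respectively. We give the crossing the sign $+$ if the under-strand runs from the first of these arcs to the second, and the sign $-$ otherwise. A path transverse to the diagram spells a word in the letters $e_x^{\pm1}$, recording the colors and directions of the strands it meets. Moving the path across a crossing or a tangency changes this word by a relation of $\As(X)$. Consequently,
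\begin{equation}\label{disk-eq}
\text{the word around the boundary of a disk is trivial in $\As(X)$.}
\end{equation}
A \textit{$(1,1)$-tangle diagram} consists of one strand running from the top of a square to the bottom, together with finitely many closed components. It is a \textit{long knot diagram} if there are no closed components.

Finally, let $B$ be an abelian group. A map $\chi\colon X\times X\to B$ is a \textit{$2$-cocycle} if
$$(x,a)*(y,b)=(x*y,\,a+\chi(x,y))$$
makes $X\times B$ a quandle, called an \textit{abelian extension} of $X$. The \textit{weight} of a colored knot diagram is the signed sum of the values $\chi(a,b)$ over its crossings. The cocycle invariant \cite{cjkls} is the multiset of weights, and we call it \textit{nontrivial} if some weight is nonzero. If we cut the knot open and lift the coloring to $X\times B$, the second coordinates of the two end colors differ by the weight.

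\section{Admissibility of quandles}\label{main-sec}
\begin{thm}\label{main-thm}
For elements $x,y$ of a quandle $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $e_x=e_y$ in $\As(X)$.
\item[(ii)] $y=x\cdot f$ for some $f\in\bInn(X)$ that commutes with $\bar s_x$ and satisfies $\langle\bar s_x,f\rangle\in\Sigma_X$.
\item[(iii)] Some $(1,1)$-tangle diagram has an $X$-coloring with end colors $x$ and $y$.
\end{itemize}
If $X$ is finitely generated and connected, they are also equivalent to:
\begin{itemize}
\item[(iv)] Some long knot diagram has an $X$-coloring with end colors $x$ and $y$.
\end{itemize}
\end{thm}

For a $(1,1)$-tangle diagram $D$, let $(q_D)$ be the implication, with one variable for each arc, which says that the crossing relations force the end colors to agree. By the theorem, a quandle is admissible if and only if it satisfies every $(q_D)$.

The equivalence of (i) and (ii) is a direct consequence of Ishikawa's theorem. That of (i) and (iii) is implicit in the diagrammatic theory of the rack space \cite{frs}. The band argument for (iv) follows the idea of Johnson \cite{joh}, and Pontryagin products occur in the same way in the realization of longitudes by Johnson and Livingston \cite{jl}.

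\subsection{Proof of Theorem \ref{main-thm}}
Suppose that $e_x=e_y$. Then $\bar s_x=\bar s_y$, so $x$ and $y$ lie in one component. Write $y=x\cdot f$ with $f\in\bInn(X)$. A lift $\tilde f$ satisfies $\tilde f^{-1}e_x\tilde f=e_y=e_x$, and (\ref{lift-eq}) gives (ii). Conversely, under (ii) the element $\tilde f$ commutes with $e_x$ by (\ref{lift-eq}), so $e_y=e_x$.

Statement (iii) implies (i) by (\ref{disk-eq}). If (i) holds, the word $e_x$ can be changed into $e_y$ by finitely many steps of two kinds: inserting or deleting $e_a^{\pm1}e_a^{\mp1}$, and replacing one of $e_ae_b$, $e_be_{a*b}$ by the other. Draw each word as a row of colored vertical strands, directed downward for positive letters and upward for negative ones. A step of the first kind is a cap or a cup, and a step of the second kind is a crossing. Stacking the steps gives (iii).

Clearly (iv) implies (iii). For the converse, let $S$ be a finite generating set of the connected quandle $X$. Add to the diagram in (iii) one small separate circle of each color in $S$. We show how to reduce the number of components by one, while keeping the end colors and keeping every element of $S$ among the colors.

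Take arcs on two different components, with colors $a$ and $b$. The maps $s_u$ with $u\in S$ generate $\Inn(X)$, so
$$b=a\cdot s_{u_1}^{\epsilon_1}\cdots s_{u_k}^{\epsilon_k},\qquad u_i\in S,\quad\epsilon_i=\pm1.$$
Push a thin finger out of the first arc by Reidemeister II moves. Lead it successively under arcs colored $u_1,\dots,u_k$, in the directions given by the $\epsilon_i$, and then to the second arc. Let it pass over everything else that it meets. The colors of the old strands change only underneath the finger, and the tip arrives with color $b$. After a Reidemeister I move at the tip if necessary, the tip and the second arc are antiparallel. An oriented saddle move now joins the two components and preserves the coloring. Repeating this process gives (iv).\qed

\subsection{Preparation for applications}
We shall prove non-admissibility by the following lemma.

\begin{lem}\label{coprime-lem}
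Let $x\in X$ and let $f\in\bInn(X)$ commute with $\bar s_x$. If $s_x^t={\rm id}$ and $x\cdot f^k=x$ for coprime integers $t$ and $k$, then $e_{x\cdot f}=e_x$.
\end{lem}
\begin{proof}
By the definition of $\Sigma_X$, it contains $k\langle\bar s_x,f\rangle=\langle\bar s_x,f^k\rangle$. Since $e_x^t$ is central, (\ref{lift-eq}) shows that it also contains $t\langle\bar s_x,f\rangle=\langle\bar s_x^t,f\rangle$. Hence $\langle\bar s_x,f\rangle\in\Sigma_X$, and Theorem \ref{main-thm} applies.
\end{proof}

\begin{rem}\label{cs-rem}
Let $\tilde X$ be a finite connected abelian extension of an admissible quandle $X$. An $\tilde X$-coloring of a long knot projects to an $X$-coloring with equal end colors. Thus $\tilde X$ violates $(q_D)$ for a long knot diagram $D$ exactly when the cocycle invariant of the closed knot is nontrivial. By Theorem \ref{main-thm}, $\tilde X$ is admissible if and only if the invariant is trivial on every knot. The ``only if'' part is the result of Clark and Saito \cite{cs} mentioned in the introduction.
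\end{rem}

\section{Applications}\label{ap-sec}
Section \ref{fam-sec} constructs an abelian extension $\tilde X\to X$ of a conjugacy class. It is connected, yet a small set of right translations cannot join two points of one fiber. We deduce Theorems \ref{local-thm} and \ref{fo-thm} in Section \ref{ax-sec}, and Theorem \ref{knot-thm} in Section \ref{knot-sec}.

\subsection{A family of abelian extensions}\label{fam-sec}
We start from a Heisenberg group, of the kind that occurs in the associated groups of Alexander quandles \cite{cla}, and a bivector of large rank. The use of such bivectors to escape small subgroups goes back to Bogomolov \cite{bog}. We then add a permutation module, which removes all other bivectors from a centralizer.

Fix an odd prime $p$ and integers $m\geq2$ and $g\geq1$. Let $V$ be the $\F_p$-vector space with basis $a_1,b_1,\dots,a_g,b_g$, and put
$$L=\Lambda^2V,\qquad\theta=a_1\wedge b_1+\dots+a_g\wedge b_g.$$
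For $\xi\in L$, let $\ell(\xi)$ be the least number of terms $u\wedge v$ with sum $\xi$. This is half the rank of $\xi$ as an alternating form on the dual of $V$. Hence every nonzero multiple of $\theta$ has $\ell=g$, while $\ell(\xi)\leq\frac12\dim U$ if $\xi\in\Lambda^2U$ for a subspace $U\subset V$.

Let $N$ be the group $V\times L$ with product
$$(u,\xi)(v,\eta)=(u+v,\ \xi+\eta+\tfrac12u\wedge v).$$
The commutator of these two elements is $(0,u\wedge v)$. Put $\Gamma=\langle\tau\rangle\ltimes N$, where $\tau$ has order two and acts by $(u,\xi)\mapsto(-u,\xi)$. We regard $L$ as a central subgroup of $\Gamma$. The formula
\begin{equation}\label{tau-eq}
(u,\xi)^{-1}\,\tau\,(u,\xi)=\tau\,(2u,0)
\end{equation}
shows that the conjugates of $\tau$ generate $\Gamma$, that $\Gamma'=N$, and that $\Gamma''=L$.

Let $z=(0,\theta)$ and $Z=\langle z\rangle\cong\Z/p$. Consider the $\Gamma$-sets
$$\tilde\Omega=\langle\tau\rangle\backslash\Gamma,\qquad\Omega=\langle\tau,z\rangle\backslash\Gamma=\tilde\Omega/Z,$$
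with base points $\tilde o$ and $o$. The group $N$ acts freely on $\tilde\Omega$. Let $M=(\Z/m)[\Omega]$, and define $W=\Gamma\ltimes M$ by
$$(\gamma,v)(\gamma',v')=(\gamma\gamma',\ v\gamma'+v').$$
This group acts on $\tilde\Omega$ and $\Omega$ through $\Gamma$. Since $Z$ acts trivially on $\Omega$, it is central in $W$. Put
$$s=(\tau,o),\qquad H=\{(\gamma,v)\in W\mid\gamma\in\langle\tau\rangle,\ v\tau=v\}.$$
The subgroup $H$ is abelian and contains $s$. Let $X=X(p,m,g)$ be the conjugacy class of $s$ in $W$, and let $\tilde X=\tilde X(p,m,g)$ be the coset quandle $H\backslash W$. By definition, $X$ is admissible.

\begin{lem}\label{conn-lem}
The centralizer of $s$ in $W$ is $H\times Z$. The quandles $\tilde X$ and $X$ are connected, and $\tilde X$ is an abelian extension of $X$ by $Z$.
\end{lem}
\begin{proof}
An element $(\gamma,v)$ commutes with $s$ if and only if $\gamma\tau=\tau\gamma$ and $o\gamma-o=v\tau-v$. Since $\tau$ fixes $o$, the coefficient of $o$ in $v\tau-v$ is zero. The second equation therefore forces $o\gamma=o$, and then $v\tau=v$. This gives the centralizer.

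Let $G$ be the subgroup generated by $X$, that is, the normal closure of $s$. In $W/G$, the image of $\tau$ lies in the image of the normal subgroup $M$. As the conjugates of $\tau$ generate $\Gamma$, the image of $M$ is all of $W/G$, which is therefore abelian. The elements $(1,\omega)$ with $\omega\in\Omega$ are conjugate in $W$, so $W/G$ is generated by the image of $(1,o)\in H$. Thus $W=HG$. Hence $\tilde X$ is connected, and so is its quotient $X$.

The central subgroup $Z$ acts freely on $\tilde X$ with quotient $X$. The right translation by an element of $\tilde X$ is multiplication by its image in $X\subset W$, and commutes with $Z$. Choosing one point in each fiber therefore identifies $\tilde X$ with an abelian extension $X\times Z$.
\end{proof}

By the lemma, there are $W$-equivariant maps
\begin{equation}\label{pi-eq}
\tilde\pi\colon\tilde X\to\tilde\Omega,\ \ Hw\mapsto\tilde o\cdot w,\qquad\pi\colon X\to\Omega,\ \ w^{-1}sw\mapsto o\cdot w,
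\end{equation}
and $\tilde\pi$ lies over $\pi$.

\begin{lem}\label{small-lem}
Let $S\subset X$ have fewer than $2g$ elements, let $w$ lie in the subgroup of $W$ generated by $S$, and let $\zeta\in Z$. If $y\cdot w=y\cdot\zeta$ for some $y$ in $\tilde\Omega$ or in $\tilde X$, then $\zeta=1$.
\end{lem}
\begin{proof}
Applying $\tilde\pi$, we may assume that $y\in\tilde\Omega$. Conjugating $S$ and $w$, we may assume that $y=\tilde o$. Then $\zeta$ lies in the subgroup of $\Gamma$ generated by $\tau$ and the image of $S$. By (\ref{tau-eq}), this image consists of elements $\tau\,(u_i,0)$, and the $u_i$ span a subspace $U$ of dimension less than $2g$. The subgroup is contained in $\langle\tau\rangle\ltimes(U\times\Lambda^2U)$. Hence $\zeta\in\Lambda^2U$ and $\ell(\zeta)<g$. Since $\zeta$ is a multiple of $\theta$, it is trivial.
\end{proof}

Lemma \ref{small-lem} holds for every $m$. Admissibility, in contrast, depends on $m$.

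\begin{lem}\label{adm-lem}
If $p\nmid m$, then $\tilde X$ is not admissible. If $m=p$, then $\tilde X$ is admissible.
\end{lem}
\begin{proof}
Suppose that $p\nmid m$, and take $x\in\tilde X$. By connectedness, there is $f\in\bInn(\tilde X)$ with $x\cdot f=x\cdot z$. We have $f^{-1}\bar s_xf=\bar s_{x\cdot z}=\bar s_x$. Since the actions of $f$ and $z$ commute, $x\cdot f^p=x\cdot z^p=x$. Moreover $s^k=(\tau^k,ko)$, so $s_x^{2m}={\rm id}$. Lemma \ref{coprime-lem} now gives $e_{x\cdot z}=e_x$, although $x\cdot z\neq x$.

Suppose that $m=p$. Let $\tilde M=\F_p[\tilde\Omega]$, and let $\tilde M_0$ be the submodule of elements with coefficient sum zero. Put $M_1=\tilde M/\tilde M_0(z-1)$. The kernel of
$$M_1\to\tilde M/\tilde M(z-1)=M$$
is generated by the class $\delta$ of $\tilde o(z-1)$, which is fixed by $\Gamma$. We claim that $\delta\neq0$. Otherwise $\tilde o-v$ would be $z$-invariant for some $v\in\tilde M_0$. Its coefficient sum is $1$, whereas a $z$-invariant element has coefficient sum $0$ because every $Z$-orbit has $p$ points. This proves the claim.

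Thus $W_1=\Gamma\ltimes M_1$ is a central extension of $W$, and $W$ acts on it by conjugation. The stabilizer in $W$ of $s_1=(\tau,\tilde o)$ is contained in $H\times Z$ by Lemma \ref{conn-lem}. It contains $H$: since $p$ is odd, a $\tau$-invariant element of $M$ has a $\tau$-invariant lift to $M_1$, obtained by averaging. It does not contain $z$, since $z^{-1}s_1z=(\tau,\tilde o+\delta)$. As $Z$ has prime order, the stabilizer equals $H$. Hence $\tilde X$ is isomorphic to the conjugacy class of $s_1$ in $W_1$.
\end{proof}

\subsection{Axioms for admissibility}\label{ax-sec}
\begin{proof}[Proof of Theorem \ref{local-thm}]
Take $\tilde X=\tilde X(3,2,g)$ with $2g>n$. It is finite and connected, it is involutory because $s^2=1$, and it is not admissible by Lemma \ref{adm-lem}.

Let $Y\subset\tilde X$ be a subquandle with at most $n$ generators, and let $S\subset X$ be the image of these generators. Writing $\bar y$ for the image of $y$ in $X$, we have a quandle homomorphism
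$$Y\to\Conj(W\times\Z^{\oplus\mathcal{O}_Y}),\qquad y\mapsto(\bar y,[y]).$$
If $y$ and $y'$ have the same image, then $y'=y\cdot\zeta$ for some $\zeta\in Z$, and also $y'=y\cdot w$ for some $w$ in the subgroup generated by $S$. Lemma \ref{small-lem} gives $y'=y$. Hence $Y$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fo-thm}]
We use \L o\'s's theorem: a first-order formula holds in an ultraproduct if and only if it holds in almost all factors. Fix a nonprincipal ultrafilter on the positive integers $g$. For $m=2,3$, let $\tilde X_m^*$ and $X_m^*$ be the ultraproducts of the quandles $\tilde X(3,m,g)$ and $X(3,m,g)$. Then $\tilde X_m^*$ is an abelian extension of $X_m^*$ by $Z\cong\Z/3$.

No component of $\tilde X_m^*$ contains two points of one fiber. Indeed, an equation
$$y\cdot s_{y_1}^{\epsilon_1}\cdots s_{y_k}^{\epsilon_k}=y\cdot\zeta,\qquad\zeta\neq1,$$
would also have a solution in some $\tilde X(3,m,g)$ with $2g>k$, contrary to Lemma \ref{small-lem}. Thus each component of $\tilde X_m^*$ maps bijectively onto a component of $X_m^*$. Choose one component over each component of $X_m^*$. Their union is a subquandle, and it defines a section $\sigma\colon X_m^*\to\tilde X_m^*$ that is a homomorphism. The map $(x,\zeta)\mapsto\sigma(x)\cdot\zeta$ is then an isomorphism
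\begin{equation}\label{ultra-eq}
X_m^*\times T\cong\tilde X_m^*,
\end{equation}
where $T$ is the three-element quandle with $a*b=a$.

Now consider the finite connected quandles
$$P_g=\tilde X(3,2,g)\times X(3,3,g),\qquad Q_g=X(3,2,g)\times\tilde X(3,3,g).$$
By Lemma \ref{adm-lem}, $Q_g$ is a product of admissible quandles, so it is admissible. The quandle $P_g$ contains a copy of $\tilde X(3,2,g)$, so it is not. By (\ref{ultra-eq}), the ultraproducts of the $P_g$ and of the $Q_g$ are both isomorphic to $X_2^*\times X_3^*\times T$. Hence no sentence holds in every $Q_g$ and fails in every $P_g$.
\end{proof}

\begin{rem}
The core quandle of a group has the operation $a*b=ba^{-1}b$, which agrees with conjugation on involutions. The quandle $X(3,2,g)\times T$ can be realized by involutions in $W\times(\Z/2)^3$, so it embeds in a core quandle. The quandle $\tilde X(3,2,g)$ does not, since core quandles are admissible \cite[Section 6]{ber}. By (\ref{ultra-eq}), no first-order sentence characterizes the finite quandles that embed in core quandles.
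\end{rem}

\subsection{Cocycle invariants of knots}\label{knot-sec}
For a knot $K$, let $G_K$ be its group and $\lambda_K$ a preferred longitude. We use two results on $3$-manifolds.
\begin{itemize}
\item[(F1)] (See \cite{bud}.) Let $K$ be nontrivial, and let $P$ be the piece of the JSJ decomposition of its exterior that contains the boundary. Then $P$ is the exterior of a link $K_0\cup U_1\cup\dots\cup U_r$ with $r\geq0$, and $\lambda_K$ is the preferred longitude of $K_0$. The rest of the exterior consists of exteriors of knots $J_1,\dots,J_r$, whose JSJ pieces are the remaining pieces for $K$. The longitude of $J_i$ is glued to the meridian of $U_i$. Either $P$ is hyperbolic, or it is Seifert fibered and $K_0$ is a trivial knot or a torus knot.
\item[(F2)] (See \cite{gel}.) There is a constant $c_0$ such that the fundamental group of every orientable finite-volume hyperbolic $3$-manifold $P$ is generated by at most $c_0\vol(P)$ elements.
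\end{itemize}

\begin{lem}\label{long-lem}
For every homomorphism $\rho\colon G_K\to\Gamma$, we have $\rho(\lambda_K)\in L$ and
$$\ell(\rho(\lambda_K))\leq\min\Bigl\{{\rm genus}(K),\ \frac{d(K)-1}{2},\ c_0\vol(K)\Bigr\}.$$
\end{lem}
\begin{proof}
A minimal genus Seifert surface expresses $\lambda_K$ as a product of ${\rm genus}(K)$ commutators of elements of $G_K'$. Since $\rho(G_K')\subset N$, each commutator maps to an element $u\wedge v$. This proves the first assertion and the first bound.

Next, consider the images of $d(K)$ generators in $\Gamma/L=\langle\tau\rangle\ltimes V$. If they all lie in $V$, put $U=0$. Otherwise one of them is an involution acting as $-1$ on $V$. Multiplying the others by it where necessary, we may assume that they lie in $V$, and we let $U$ be their span. In both cases $\dim U\leq d(K)-1$ and $\rho(G_K')\subset U\times L$. Hence $\rho(\lambda_K)\in\Lambda^2U$, which gives the second bound.

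We prove the third bound by induction on the number of JSJ pieces. It is clear for the trivial knot. Otherwise use the notation of (F1), and put $\xi_i=\rho(\lambda_{J_i})\in L$. The group $H_1(P)$ is free on the meridians. Let $\nu\colon\pi_1(P)\to L$ send the meridian of $K_0$ to $0$ and that of $U_i$ to $\xi_i$. Since $L$ is central, $\rho_0(h)=\rho(h)\nu(h)^{-1}$ defines a homomorphism on $\pi_1(P)$. It kills the meridians of the $U_i$, so it factors through $G_{K_0}$. In additive notation,
$$\rho(\lambda_K)=\rho_0(\lambda_{K_0})+\sum_{i=1}^r{\rm lk}(K_0,U_i)\,\xi_i.$$
Apply the second bound to $K_0$. If $P$ is Seifert fibered, then $d(K_0)\leq2$ and $\rho_0(\lambda_{K_0})=0$. If $P$ is hyperbolic, then $\ell(\rho_0(\lambda_{K_0}))\leq c_0\vol(P)$ by (F2), because $G_{K_0}$ is a quotient of $\pi_1(P)$. By induction, $\ell(\xi_i)\leq c_0\vol(J_i)$. The function $\ell$ is subadditive and does not increase under scalar multiplication, so the third bound follows.
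\end{proof}

We define the \textit{width} $w(K)$ to be the least $n$ for which there are a diagram of $K$ on $S^2$ and finitely many disjoint simple closed curves with the following properties. Each curve avoids the crossings and meets the diagram transversally in at most $n$ points. Each region of the complement of the curves has at most three boundary curves and contains at most one crossing. A diagram of tree-width $k$ gives such a system with $n=O(k)$; see \cite{mpss}.

Let $\chi\colon X\times X\to Z$ be a cocycle defining the extension $\tilde X\to X$ of Lemma \ref{conn-lem}.

\begin{lem}\label{width-lem}
Let $n=w(K)$. If $n<m$ and $3n+1<2g$, then the invariant of $K$ defined by $\chi$ is trivial.
\end{lem}
\begin{proof}
Let $\mathcal{G}$ be the graph with vertex set $\Omega$ and, for each $\omega\in\Omega$ and $x\in X$, an edge $[\omega,x]$ from $\omega$ to $\omega\cdot x$. We call $x$ the \textit{label} of this edge. The same construction on $\tilde\Omega$ gives a principal $Z$-covering of $\mathcal{G}$, with holonomy $h\colon H_1(\mathcal{G})\to Z$. By Lemma \ref{small-lem}, $h$ vanishes on every closed path, and hence on every $1$-cycle, that uses fewer than $2g$ labels.

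Take a diagram and curves realizing the width, and fix an $X$-coloring. To a crossing with under-colors $a$, $a*b$ and over-color $b$, assign the chain $\pm[\pi(a),b]$, with the sign of the crossing. The sum $\kappa$ of these chains is the closed path obtained by traveling along the knot and applying $\pi$ to the colors. By (\ref{pi-eq}), the weight of the coloring is $h(\kappa)$. We shall write $\kappa$ as a sum of cycles with few labels.

Let $C$ be one of the curves, and choose a co-orientation of it. Let $x_1,\dots,x_k$ be the colors along $C$, where $k\leq n$. Put $\epsilon_i=1$ if the knot crosses $C$ in the chosen direction at the $i$th point, and $\epsilon_i=-1$ otherwise. Reading in the appropriate direction, we obtain from (\ref{disk-eq}) that
$$x_1^{\epsilon_1}\cdots x_k^{\epsilon_k}=1\quad\text{in }W.$$
Let $\Delta\subset\Gamma$ be generated by the images of the $x_i$. Taking the class of the second coordinate is a homomorphism $\Delta\ltimes M\to(\Z/m)[\Omega/\Delta]$. The formula
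$$(\gamma,v)^{-1}s\,(\gamma,v)=\bigl(\gamma^{-1}\tau\gamma,\ o\gamma+v-v\gamma^{-1}\tau\gamma\bigr)$$
shows that it sends $x_i$ to the orbit of $\pi(x_i)$. Therefore the $0$-chain $\sum_i\epsilon_i\pi(x_i)$ has coefficient sum divisible by $m$ on every $\Delta$-orbit. Since $k<m$, all these sums are zero as integers. The $\Delta$-orbits are the vertex sets of the components of the subgraph with labels $x_1,\dots,x_k$. Hence there is an integral $1$-chain $\beta_C$, using only these labels, such that
$$\partial\beta_C=\sum_i\epsilon_i\pi(x_i).$$

For a region $R$, let $\kappa_R$ be the chain assigned to its crossing, or zero if it has none. Then $\partial\kappa_R$ is the sum of the values of $\pi$ on the colors leaving $R$, minus the sum on those entering $R$. Thus
$$\kappa_R-\sum_{C\subset\partial R}\pm\beta_C$$
is a cycle, where the sign is $+$ when $C$ is co-oriented out of $R$. It uses at most $3n+1$ labels, so its holonomy is trivial. Each $\beta_C$ occurs for two regions, with opposite signs. The sum of these cycles is therefore $\kappa$, and $h(\kappa)$ is trivial.
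\end{proof}

\begin{proof}[Proof of Theorem \ref{knot-thm}]
Choose $m\geq\max\{2,g\}$ prime to $p$, and take $X=X(p,m,g)$ with the cocycle $\chi$. By Lemma \ref{adm-lem} and Remark \ref{cs-rem}, the invariant is nontrivial on some knot.

Let $K$ have a coloring of weight $\zeta\neq1$. Through the Wirtinger presentation, the coloring defines a homomorphism $\tilde\rho\colon G_K\to W$. Let $\rho$ be its projection to $\Gamma$. Cut $K$ open and lift the coloring to $\tilde X$, starting with the color $y$. At each undercrossing, the lifted color is multiplied by the over-color or its inverse. The product of these factors is $\tilde\rho(\mu^j\lambda_K)$ for some $j$, where $\mu$ is the meridian of the first arc. Since $y\cdot\tilde\rho(\mu)=y*y=y$, the last color is
$$y\cdot\tilde\rho(\lambda_K)=y\cdot\zeta.$$
Apply $\tilde\pi$. Both $\rho(\lambda_K)$ and $\zeta$ lie in $L$, which acts freely on $\tilde\Omega$, so $\rho(\lambda_K)=\zeta$. Hence $\ell(\rho(\lambda_K))=g$, and Lemma \ref{long-lem} gives the first three inequalities with $c=1/c_0$.

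Finally, if $w(K)<(2g-1)/3$, then $w(K)<m$ and $3w(K)+1<2g$. This contradicts Lemma \ref{width-lem}.
\end{proof}

\begin{rem}
Let $\mathcal{K}$ be a family of knots on which the minimum of ${\rm genus}(K)$, $d(K)$, $\vol(K)$ and $w(K)$ is bounded. For large $g$, the non-admissible quandle $\tilde X$ in the proof above satisfies $(q_D)$ for every long diagram $D$ of a knot in $\mathcal{K}$, by Remark \ref{cs-rem}. Thus all knots together characterize admissibility for finite connected quandles, but no such family $\mathcal{K}$ does.
\end{rem}

\begin{thebibliography}{99}
\bibitem{aki} Akita, T.; \textit{Embedding Alexander quandles into groups}. arXiv:2210.04583.
\bibitem{ak} Arai, K.; Kai, R.; \textit{Detecting non-admissibility of quandles via colorings}. arXiv:2603.29320.
\bibitem{bds} Bardakov, V.G.; Dey, P.; Singh, M.; \textit{Automorphism groups of quandles arising from groups}. Monatsh. Math. 184 (2017), 519--530.
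\bibitem{bn} Bardakov, V.; Nasybullov, T.; \textit{On embeddings of quandles into groups}. arXiv:1902.02154.
\bibitem{ber} Bergman, G.M.; \textit{On core quandles of groups}. arXiv:2006.00641.
\bibitem{bog} Bogomolov, F.A.; \textit{The Brauer group of quotient spaces by linear group actions}. Math. USSR-Izv. 30 (1988), 455--485.
\bibitem{bud} Budney, R.; \textit{JSJ-decompositions of knot and link complements in $S^3$}. Enseign. Math. 52 (2006), 319--359.
\bibitem{cjkls} Carter, J.S.; Jelsovsky, D.; Kamada, S.; Langford, L.; Saito, M.; \textit{Quandle cohomology and state-sum invariants of knotted curves and surfaces}. Trans. Amer. Math. Soc. 355 (2003), 3947--3989.
\bibitem{cs} Clark, W.E.; Saito, M.; \textit{Algebraic properties of quandle extensions and values of cocycle knot invariants}. arXiv:1603.06020.
\bibitem{cla} Clauwens, F.J.-B.J.; \textit{The adjoint group of an Alexander quandle}. arXiv:1011.1587.
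\bibitem{frs} Fenn, R.; Rourke, C.; Sanderson, B.; \textit{The rack space}. Trans. Amer. Math. Soc. 359 (2007), 701--740.
\bibitem{gel} Gelander, T.; \textit{Volume versus rank of lattices}. J. Reine Angew. Math. 661 (2011), 237--248.
\bibitem{ish} Ishikawa, K.; \textit{Computing the associated groups of quandles with tools from group homology theory}. arXiv preprint, February 2024.
\bibitem{joh} Johnson, D.; \textit{Homomorphs of knot groups}. Proc. Amer. Math. Soc. 78 (1980), 135--138.
\bibitem{jl} Johnson, D.; Livingston, C.; \textit{Peripherally specified homomorphs of knot groups}. Trans. Amer. Math. Soc. 311 (1989), 135--146.
\bibitem{joy} Joyce, D.; \textit{A classifying invariant of knots, the knot quandle}. J. Pure Appl. Algebra 23 (1982), 37--65.
\bibitem{mal} Mal'cev, A.I.; \textit{\"Uber die Einbettung von assoziativen Systemen in Gruppen, I, II}. Mat. Sb. 6 (1939), 331--336; 8 (1940), 251--264.
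\bibitem{mat} Matveev, S.V.; \textit{Distributive groupoids in knot theory}. Math. USSR-Sb. 47 (1984), 73--83.
\bibitem{mpss} de Mesmay, A.; Purcell, J.; Schleimer, S.; Sedgwick, E.; \textit{On the tree-width of knot diagrams}. J. Comput. Geom. 10 (2019), 164--180.
\end{thebibliography}
\end{document}
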